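# Honest, generically exact and rate-optimal confidence regions for density ridges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qiao (arXiv:2311.17831) constructed bootstrap confidence regions for density ridges under a global eigengap condition, a growth condition and a packing condition. We construct a bootstrap region that needs none of these for validity: its coverage is at least $1-\alpha-O(1/n)$ uniformly over a Hölder class. Under Qiao's hypotheses its coverage error is of smaller order than his bound. It is also asymptotically exact at transversal crossings of $C^4$ densities, and for almost every $C^s$ density, $s>3$, that has a mode in the observation window. Its width adapts to the local gradient, and we prove a matching lower bound.

## 1. Setting and previous results

Fix $1\le r<d$, $k=d-r$, $\alpha\in(0,1)$ and $s=2+\beta>2$. Let $\mathcal H\subset\mathbb R^d$ be a closed cube in the interior of a closed cube $\mathcal H'$. Let $\mathcal F=\mathcal F(L_0)$ be the class of densities with Hölder norm $\|f\|_{C^s(\mathcal H')}\le L_0$ and $f\ge1/L_0$ on $\mathcal H'$. We observe i.i.d. $X_1,\dots,X_n$ with density $f$ and law $P$.

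Let $\lambda_1\ge\dots\ge\lambda_d$ be the eigenvalues of $\nabla^2f$, and let $\Delta=\lambda_r-\lambda_{r+1}$. Where $\Delta>0$, let $L$ be the projection onto the last $k$ eigenvectors, and put $p=|L\nabla f|$. The ridge is $S=\{x\in\mathcal H:p=0,\ \lambda_{r+1}<0\}$. For a bandwidth $h$, write
$$\ell=\sqrt{\log n},\quad \gamma=\frac{\ell}{\sqrt{nh^{d+4}}},\quad b=\sqrt{nh^d}\,h^s,\quad \delta=\frac{(\log n)^{6d}}{\sqrt{nh^d}},\quad h_*=\Big(\frac{\log n}n\Big)^{\frac1{2s+d}}.$$

Chen, Genovese and Wasserman [1] and Qiao [2] gave confidence regions for ridges that are smooth manifolds. The most general result I know is the main theorem of Qiao [3]. Besides smoothness and positivity of $f$, it assumes:

- **(F2)** The set $\{p=0\}$ stays away from $\partial\mathcal H$, $|\lambda_{r+1}|$ is bounded below near this set, and $\Delta$ is bounded below on all of $\mathcal H$.
- **(F3)** $p\ge c\,d(\cdot,S)^{\beta'}$ near $S$ for some $\beta'<\beta$, with a matching upper bound near one point.
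- **(F4)** $S$ satisfies a polynomial packing lower bound.
- **(H)** The bandwidth and a second tuning sequence obey conditions that depend on $\beta'$ and on whether **(a)** $\nabla f\not\equiv0$ on $S$, or **(b)** $\nabla f\equiv0$ on $S$.

Put $w=\gamma^{1/\beta'}$ in case (a) and $w=(h\gamma)^{1/\beta'}$ in case (b). Qiao's region lies within $O(w)$ of $S$. Its coverage is $1-\alpha+O(\tau_n)$, for an explicit $\tau_n\to0$ that satisfies
$$\tau_n\gtrsim \ell^2b+\ell^3(\gamma+w/h)+(nh^d)^{-1/12}.\tag{1}$$

The size bound is printed in [3] without the exponent $1/\beta'$, but the proof there gives $O(w)$, and the exponent is needed. In case (a) the threshold is of order $\gamma$ and the pointwise estimation error of $p$ is $o_P(\gamma)$. By the upper bound in (F3), the region therefore contains points at distance $cw$ from $S$.

These hypotheses exclude basic examples.

- A transversal crossing has $\beta'=2$, so (F3) excludes it at the usual smoothness $s=4$.
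- (F2) fails on open sets of densities. Around a circular ridge of a radial planar density the eigenline field has nonzero winding. So every small $C^2$ perturbation has a point inside the circle where $\Delta=0$.

Recent Gaussian approximation results [4, 5] give tools for reducing the last term in (1), but they do not address these restrictions. I know of no earlier ridge confidence region of shrinking width that is proved honest, that is, uniformly valid, over a full Hölder class.

## 2. Construction and new results

Throughout, $h\le h_*$ and $\gamma\to0$. Hence $b\le\ell$, $\delta=o(\gamma)$, and $h$ and $\delta$ are polynomially small in $n$.

Let $K$ be supported in $[-1,1]^d$, with integral one and vanishing moments of orders $1,\dots,\lceil s\rceil-1$. Assume $\|\partial^aK\|_\infty\le C^{|a|+1}(|a|!)^2$ for all multi-indices $a$. A suitable polynomial times $\prod_ie^{-1/(1-u_i^2)}$ qualifies. Let $\hat f$ be the kernel estimator and put $\hat\sigma^2=\max(\hat f,1/n)$.

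**The ridge cone.** Let $\mathbb J=\mathbb R^d\times\mathrm{Sym}_d$, with dimension $D$ and Euclidean (Frobenius) norm $|\cdot|$. Put $Jf=(\nabla f,\nabla^2f)$. Let $\mathcal R\subset\mathbb J$ consist of the pairs $(g,H)$ such that $\lambda_{r+1}(H)\le0$ and $g\perp v_{r+1},\dots,v_d$ for some ordered orthonormal eigenbasis of $H$. This set is closed, and it is invariant under separate positive rescalings of $g$ and $H$. From now on
$$S=S_f=\{x\in\mathcal H:Jf(x)\in\mathcal R\}.$$
This set contains the ridge, and equals it under (F2). Define the margin
$$m(g,H)=\min\{\lambda_r(H)-\lambda_{r+1}(H),\,-\lambda_{r+1}(H)\},\qquad m(x)=m(Jf(x)).$$

Let $\psi=(\nabla K,\nabla^2K)$ and $\Omega=\int\psi\otimes\psi$. Then $\Omega$ is positive definite, since no nonzero polynomial multiple of the Fourier transform of $K$ vanishes identically. Put
$$\|z\|^2=\langle z,\Omega^{-1}z\rangle,\qquad \rho(z)=\min_{\vartheta\in\mathcal R}\|z-\vartheta\|.$$

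**The region.** Let $e_i$ be i.i.d. standard normal multipliers with sample mean $\bar e$. Define
$$\hat\theta(x)=\frac{\sum_i\psi((x-X_i)/h)}{\hat\sigma(x)\sqrt{nh^d}},\qquad Z^*(x)=\frac{\sum_i(e_i-\bar e)\psi((x-X_i)/h)}{\hat\sigma(x)\sqrt{nh^d}}.$$
For an allowance $\varepsilon\ge0$, and with $\sup\emptyset=0$, let
$$T^*=\sup\big\{\rho(\vartheta+Z^*(x)):\ x\in\mathcal H,\ \vartheta\in\mathcal R,\ \|\vartheta-\hat\theta(x)\|\le3\ell+\varepsilon\big\}.$$
Let $\hat c$ be the $(1-\alpha)$-quantile of $T^*$ given the data. Our region is
$$\hat C=\{x\in\mathcal H:\rho(\hat\theta(x))\le\hat c+\varepsilon\}.$$
Maximizing over a preliminary confidence set is an idea of Berger and Boos [6] and Romano, Shaikh and Wolf [7].

**Deterministic quantities.** Let
$$\mathcal N_h(a)=\{x\in\mathcal H:\ |g-\nabla f(x)|\le ah\text{ and }|H-\nabla^2f(x)|\le a\text{ for some }(g,H)\in\mathcal R\}.$$
Put $\mathcal N=\mathcal N_h(C_1\gamma)$, with $C_1$ as in Theorem 1. For $x\in\mathcal N$, let
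$$\omega(x)=\min\Big\{1,\ \inf_{y\in S,\ m(y)>0}\frac{|x-y|/h+|x-y|^{\beta\wedge1}+\gamma}{m(y)}\Big\}.$$
Partition $\mathbb R^d$ into cubes of side $h$, called *cells*. For each of the $N$ cells $Q$ that meet $\mathcal N$, put $\omega_Q=\sup_{Q\cap\mathcal N}\omega$. Let $\omega_{\max}$ and $\bar\omega$ be the maximum and the average of these $N$ numbers.

**Theorem 1.** There are constants $C_0,C_1,C$, depending only on $\mathcal F$ and $K$, such that the following hold for all large $n$, uniformly over $f\in\mathcal F$ and $0\le\varepsilon\le2C_0\ell$.

1. *Honesty.* If $\varepsilon\ge C_0(b+\delta)$, then $\mathbb P_f(S\subset\hat C)\ge1-\alpha-C/n$.
2. *Coverage error.* If $S\neq\emptyset$, then
$$\big|\mathbb P_f(S\subset\hat C)-(1-\alpha)\big|\le C\min\big\{\ell(\varepsilon+b+\delta)+\ell^2\omega_{\max},\ \ \ell^{2d+D+6}(\varepsilon+b+\delta+\bar\omega)\big\}.$$
3. *Size.* With probability at least $1-C/n$, $\hat C\subset\mathcal N$. Every $x\in\mathcal N$ with $\Delta(x)>0$ satisfies
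$$p(x)\le C\gamma\big(h+|\nabla f(x)|/\Delta(x)\big).\tag2$$

Under (F2) and (F3), the local width is thus $O([\gamma(h+|\nabla f(x)|)]^{1/\beta'})$. In case (a), this gains a factor $h^{1/\beta'}$ over [3] at critical points.

For $s>3$, call $y\in S$ *regular* if $y$ is interior to $\mathcal H$, $m(y)>0$, and the derivative of $L\nabla f$ at $y$ has rank $k$. Near such a point, $S$ is a $C^1$ manifold of dimension $r$ and $p\asymp d(\cdot,S)$.

**Theorem 2 (exactness).** Take $\varepsilon=C_0(b+\delta)$. For fixed $f\in\mathcal F$, put $\mathrm{err}_n=|\mathbb P_f(S\subset\hat C)-(1-\alpha)|$.

**(A) Qiao's setting.** Under the hypotheses of [3] on $f$ and $h$, with (F4) weakened to $S\ne\emptyset$,
$$\mathrm{err}_n=O\big(\ell b+\ell^2(\gamma+w/h)\big)=O(\tau_n/\ell).$$
Moreover, $\hat C$ lies within $O(w)$ of $S$ with probability $1-O(1/n)$.

**(B) Crossings.** Let $r=1$ and $\beta>1$. Suppose that $S$ is a finite union of compact embedded $C^1$ arcs and $m>0$ on $S$. Suppose also that $p\ge c\,d(\cdot,S)\,d(\cdot,\Sigma)$ near $S$, for a finite nonempty set $\Sigma\subset S$. Then
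$$\bar\omega=O\big(\sqrt\gamma+(\gamma/h+\gamma^{d/2}h^{1-d})\log n\big).$$
Hence $\mathrm{err}_n$ is polynomially small if $\beta>2-2/d$ and $h=n^{-\kappa}$ with $\kappa$ slightly above $1/(2s+d)$. This includes $s=4$ in every dimension.

**(C) Almost every density.** Let $s>3$ and $f_0\in C^s(\mathcal H')$. For Lebesgue-almost every polynomial $q$ of degree at most three, the following holds. Suppose $f\in\mathcal F$ equals $f_0+q$ on $\mathcal H'$, and has either a regular ridge point or a local maximum interior to $\mathcal H$. Then $\mathrm{err}_n$ is polynomially small for every $h=n^{-\kappa}$ with $1/(2s+d)<\kappa<1/(d+6)$.

Part (C) allows ridges with endpoints, eigenvalue collisions on the ridge, and ridges that leave $\mathcal H$. In (A) with $\beta'=1$, the choice $h=n^{-1/(s+d+3)}$ gives error $n^{-(s-3)/(2(s+d+3))}$ up to logarithms. This exponent tends to $1/2$ as $s\to\infty$, whereas $\tau_n\gtrsim n^{-1/12}$ always.

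With $h=h_*$, Theorem 1 gives an honest region inside $\mathcal N_{h_*}(C_1h_*^\beta)$. The next theorem shows that this is optimal up to the constant, at each individual density.

**Theorem 3 (optimality).** Let $f\in\mathcal F(L_1)$ with $L_1<L_0$. Let $\tilde C_n$ be any regions with coverage at least $1-\alpha-o(1)$ uniformly over $\mathcal F(L_0)$. For each $\kappa>0$ there is $a>0$ such that
$$\mathbb P_f(\tilde C_n\cap E_n\ne\emptyset)\ge1-\alpha-o(1)$$
for all $2h_*$-separated sets $E_n\subset\mathcal N_{h_*}(ah_*^\beta)$ with at least $n^\kappa$ points.

In particular, suppose $s>3$ and $|\nabla f|\ge g_0\ge0$ near a regular ridge point. Then, with probability at least $1-\alpha-o(1)$,
$$\sup_{x\in\tilde C_n}d(x,S)\ge c\,h_*^\beta(h_*+g_0).$$

**Limitations.** The region differs from that of [3]. It uses a smoother kernel and requires finite-dimensional nonconvex optimization. As in [3], $s$ is known. The constant $C_0$ depends on $L_0$, although with polynomial undersmoothing one can use $\varepsilon=\ell(b+\delta)$ instead. The logarithmic exponents are not optimized.

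## 3. Four lemmas

"With high probability" (w.h.p.) means with probability at least $1-C/n$. Constants in Sections 3 and 4 are uniform over $\mathcal F$.

Put $\sigma=\sqrt f$ and $\psi_x(y)=h^{-d/2}\sigma(x)^{-1}\psi((x-y)/h)$. Let $P_n$ be the empirical measure and $W_ng=n^{-1/2}\sum_ie_ig(X_i)$. Let $W$ be the isonormal process on $L^2(P)$, and put $\mathbb Bg=Wg-W(1)Pg$. Define fields on $\mathcal H$ by
$$Z(x)=\sqrt n(P_n-P)\psi_x,\qquad \tilde Z(x)=W_n\psi_x-W_n(1)P_n\psi_x,\qquad G(x)=\mathbb B\psi_x.$$
A change of variables shows that $\|P\psi_x\|\le Ch^{d/2}$, and that $G(x)$ and $W\psi_x$ both have covariance $\Omega+O(h)$.

**Lemma 1.** The event
$$\mathcal G=\{\|G\|_\infty\le2.5\ell,\ \ \mathrm{Lip}(G)\le C\ell/h,\ \ |W(1)|\le2\ell\}$$
holds w.h.p. If $E\subset\mathcal H$ has diameter $O(h)$ and $-1\le t\le3\ell$, then for each fixed $C'$,
$$\mathbb P\big(\sup\nolimits_E\|G\|\ge t-C'/\ell\big)\le C\ell^{2d+D}e^{-t^2/2}.\tag3$$

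*Proof.* In the variable $x/h$, each derivative of $\sigma G$ has bounded variance. By Sobolev embedding, the suprema of $\|G\|$ and $h|\nabla G|$ over one cell have bounded expectations. Apply the Borell–TIS inequality and a union bound over the at most $Cn$ cells meeting $\mathcal H$. This proves the first claim, with failure probability at most $n^{-5}$ for the Lipschitz bound.

For (3), take an $h/\ell^2$-net of $E$ with $O(\ell^{2d})$ points. Under the Lipschitz bound, passing to the net costs $O(1/\ell)$. At each net point, $\|G\|$ is stochastically dominated by $(1+Ch)\chi_D$. A union bound finishes the proof, since $n^{-5}\le e^{-t^2/2}$. ∎

The statistic $\sup_S\rho(\hat\theta)$ is not a maximum of linear statistics, so we couple the whole field.

**Lemma 2.** $Z$ and $G$ can be coupled so that $\|Z-G\|_\infty\le C\delta$ w.h.p. For all data in an event that holds w.h.p., the conditional law of $\tilde Z$ can be coupled with the law of $G$ in the same way.

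*Proof.* We use two published couplings.

- Komlós, Major and Tusnády [8]: the uniform empirical process $\alpha_n$ and a Brownian bridge $B$ can be coupled so that $\mathbb P(\sqrt n\|\alpha_n-B\|_\infty>C\log n+t)\le Ce^{-ct}$.
- Zaitsev [9], combined with Strassen's theorem: a sum of independent centered vectors in $\mathbb R^j$, each of norm at most $\tau$, can be coupled with a centered Gaussian vector of the same covariance. Their distance exceeds $t$ with probability at most $Cj^{5/2}\exp(-ct/(j^{5/2}\tau))$.

*Reduction to finite dimensions.* It suffices to couple the fields on a grid of mesh $n^{-3}$. This follows from Lemma 1 and the fact that $x\mapsto\psi_x$ is $C\sqrt n$-Lipschitz in supremum norm.

Partition $\mathbb R^d$ into *tiles* $I$ of side $h'=h/\log^2n$, and keep those inside $\mathcal H'$. There are at most $Cn$ of them, and $nP(I)\asymp nh'^d\gg\log n$.

Let $j_n=\lceil\log n\rceil$. On each tile, replace $\psi_x$ by its Taylor polynomial of degree less than $j_n$. The derivative bounds on $K$ give an error of at most
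$$Ch^{-d/2}(Cj_n/\log^2n)^{j_n}\le n^{-3}.$$
W.h.p. this changes all three fields by $o(\delta)$ on the grid.

Let $\xi_I$ be the vector of the $D_n=j_n^d$ tensor Legendre polynomials of degree less than $j_n$ in each variable. We take them orthonormal for the uniform law on $I$ and zero outside $I$. The entries of $\xi_I$ are $O(\sqrt{D_n})$, and the first is $1_I$.

Each approximant of $\psi_x$ involves $O((\log n)^{2d})$ tiles, and on each its coefficients in this basis have norm $O(h^{-d/2})$. Since $2d+7d/2+1\le6d$, it suffices to couple the processes evaluated at all the $\xi_I$ to within
$$Cn^{-1/2}D_n^{7/2}\log n.\tag4$$

*The empirical field.* Let $N_I=nP_n(I)$ and $\mu_I=\mathbb E[\xi_I(X)\mid X\in I]$. Then
$$n(P_n-P)\xi_I=(N_I-nP(I))\mu_I+\sum_{X_i\in I}(\xi_I(X_i)-\mu_I),$$
$$\sqrt n\,\mathbb B\xi_I=\sqrt n\,\mathbb B(1_I)\mu_I+\sqrt{nP(I)}\,\Gamma_I.$$
Here the vectors $\Gamma_I\sim N(0,\mathrm{Cov}(\xi_I\mid I))$ are independent of one another and of $(\mathbb B1_I)_I$, as their covariances show.

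By [8], couple the counts so that $\max_I|N_I-nP(I)-\sqrt n\,\mathbb B1_I|\le C\log n$ w.h.p. Given the counts, the within-tile sums are independent, with summands of norm $O(D_n)$. By [9], couple them with $\sqrt{N_I}\,\Gamma_I$ to within $CD_n^{7/2}\log n$, simultaneously w.h.p. The conditional law of $(\Gamma_I)$ does not depend on the counts or on the bridge, as required.

Finally, $|\mu_I|\le CD_n$. W.h.p. we also have $|\sqrt{N_I}-\sqrt{nP(I)}|\le C\ell$ and $|\Gamma_I|\le CD_n\ell$ for all $I$. This proves (4).

*The bootstrap field.* Given the data, the $W_n\xi_I$ are independent centered Gaussians with covariances $\hat\Sigma_I=P_n\xi_I\xi_I^\top$. The $W\xi_I$ are independent with covariances $\Sigma_I=P\xi_I\xi_I^\top\succeq cP(I)\,\mathrm{Id}$.

By Bernstein's inequality, w.h.p. $|\hat\Sigma_I-\Sigma_I|\le CD_n^2\ell\sqrt{P(I)/n}$ for all $I$. Hence
$$|\hat\Sigma_I^{1/2}-\Sigma_I^{1/2}|\le\frac{|\hat\Sigma_I-\Sigma_I|}{\sqrt{\lambda_{\min}(\Sigma_I)}}\le \frac{CD_n^2\ell}{\sqrt n}.$$
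Generate $W_n\xi_I$ and $W\xi_I$ from the same standard normal vector. This gives (4).

Do the same for the indicator of the complement $I_0$ of the tiles, where w.h.p. $|\sqrt{P_n(I_0)}-\sqrt{P(I_0)}|\le C\ell/\sqrt n$. Then $W_n(1)-W(1)$ is centered Gaussian with standard deviation at most $CD_n^2\ell/\sqrt{nh'^d}$. The centering terms of $\tilde Z$ and $G$ differ by
$$(W_n(1)-W(1))P\psi_x+W_n(1)Z(x)/\sqrt n,$$
which is therefore $O(\delta)$ w.h.p. ∎

The next lemma localizes Nazarov's argument [10]. We will need the factor $\mathbb P(M\ge a)$ in order to sum over cells.

**Lemma 3.** Let $M<\infty$ be the supremum of the absolute values of a separable centered Gaussian family whose variances are at least $1/2$. For $a\le a'$,
$$\mathbb P(a\le M\le a')\le C(a'-a)(1+|a'|)\,\mathbb P(M\ge a).$$

*Proof.* Take first a finite family and $t>0$. In standard Gaussian coordinates, $\{M\le t\}$ is a polyhedron. Its facets lie at distance at most $\sqrt2\,t$ from the origin and move at speed at most $\sqrt2$ as $t$ varies. If $s_i$ are their Gaussian surface measures, the density of $M$ at $t$ is at most $\sqrt2\sum_is_i$.

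The outward normal prisms over the facets are essentially disjoint and lie in $\{M>t\}$. The $i$th prism has measure at least
$$s_i\int_0^\infty e^{-\sqrt2tv-v^2/2}\,dv\ge \frac{cs_i}{1+t}.$$
So the density is at most $C(1+t)\mathbb P(M>t)$, and we integrate. For a general family, apply this to increasing finite subfamilies and a slightly larger open interval, then pass to the limit. ∎

The last lemma bounds the curvature of $\mathcal R$ uniformly in the gradient. This is what removes the distinction between cases (a) and (b). Curvature bounds for minimum-distance statistics were used by Andrews and Mikusheva [11].

**Lemma 4.** Let $\vartheta\in\mathcal R$ with $m=m(\vartheta)>0$. There is a subspace $\mathcal T_\vartheta\subset\mathbb J$ of codimension $k$ such that $\nu_\vartheta(z)=\min_{\xi\in\mathcal T_\vartheta}\|z-\xi\|$ satisfies
$$|\rho(\vartheta'+z)-\nu_\vartheta(z)|\le \frac{C\|z\|\,(\|z\|+\|\vartheta'-\vartheta\|)}{m}\qquad(\vartheta'\in\mathcal R,\ z\in\mathbb J).$$

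*Proof.* Write $\vartheta=(g,H)$, and let $U$ be the span of the top $r$ eigenvectors of $H$. Put
$$\mathcal W=\{(g',H'):g'\in U,\ H'U\subset U\}.$$
This subspace contains $\vartheta$ and has codimension $k+rk$.

Let $A$ range over the $rk$-dimensional space of skew matrices that map $U$ into $U^\perp$ and $U^\perp$ into $U$. Define $\mathsf A(g',H')=(Ag',AH'-H'A)$. This operator has norm at most $2|A|$. Its exponential is an isometry for $|\cdot|$ and preserves $\mathcal R$. Therefore
$$|e^{\mathsf A}z-z|\le2|A||z|,\qquad |e^{\mathsf A}\vartheta-\vartheta-\mathsf A\vartheta|\le|A||\mathsf A\vartheta|.\tag5$$
In an eigenbasis of $H$ we have $(AH-HA)_{ij}=A_{ij}(\lambda_j-\lambda_i)$. It follows that $\mathsf A\vartheta\perp\mathcal W$ and $|\mathsf A\vartheta|\ge m|A|$. Thus $\mathcal T_\vartheta=\mathcal W\oplus\{\mathsf A\vartheta\}_A$ has codimension $k$.

Suppose $\xi=\xi_0+\mathsf A\vartheta\in\mathcal T_\vartheta$, with $\xi_0\in\mathcal W$ and $|\xi|\le m/4$. Weyl's inequality gives $\vartheta+\xi_0\in\mathcal R$. By (5), the point $e^{\mathsf A}(\vartheta+\xi_0)\in\mathcal R$ is within $3|\xi|^2/m$ of $\vartheta+\xi$.

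Conversely, suppose $\vartheta+\xi\in\mathcal R$ and $|\xi|\le cm$. By the Davis–Kahan theorem, its top eigenspace is $e^AU$ for some $A$ as above with $|A|\le C|\xi|/m\le1/2$. Then $e^{-\mathsf A}(\vartheta+\xi)\in\mathcal W$. By (5), $\xi-\mathsf A\vartheta$ is within $|A|(|\mathsf A\vartheta|+2|\xi|)$ of $\mathcal W$. Projecting onto $\mathcal W^\perp$ gives $|\mathsf A\vartheta|\le4|\xi|$. Hence $\xi$ is within $C|\xi|^2/m$ of $\mathcal T_\vartheta$.

Nearest points to $z$ in $\mathcal T_\vartheta$ and in $\mathcal R-\vartheta$ have norm at most $2\|z\|$. The last two paragraphs therefore prove the lemma when $\vartheta'=\vartheta$ and $\|z\|\le cm$. Both distances in the lemma are at most $\|z\|$, so it is trivial when $\|z\|>cm$ or $\|\vartheta'-\vartheta\|>cm$.

It remains to treat $0<a=\|\vartheta'-\vartheta\|\le cm$, in which case $m(\vartheta')\ge m/2$. The case already proved gives $\nu_\vartheta(\vartheta'-\vartheta)\le Ca^2/m$. For $\|z\|=a$ it then gives
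$$\nu_{\vartheta'}(z)=\rho(\vartheta'+z)+O(a^2/m)=\nu_\vartheta(z)+O(a^2/m).$$
By homogeneity, $|\nu_{\vartheta'}(z)-\nu_\vartheta(z)|\le C\|z\|a/m$ for all $z$. Now apply the proved case at $\vartheta'$. ∎

## 4. Proof of Theorem 1

### Reduction to Gaussian functionals

Put $\theta=\sqrt{nh^d}\,(h\nabla f,h^2\nabla^2f)/\sigma$ and $u=\sigma/\hat\sigma$. By the rescaling invariance of $\mathcal R$, we have $x\in S$ if and only if $\theta(x)\in\mathcal R$. The moment conditions on $K$ give
$$\hat\theta=u(\theta+Z+\mathsf b),\qquad\|\mathsf b\|_\infty\le Cb,\qquad Z^*=u\tilde Z.$$
Bernstein's inequality on a fine grid, together with $h\le h_*$, gives $\|u-1\|_\infty\le C\ell/\sqrt{nh^d}$ w.h.p. By Lemmas 1 and 2, w.h.p.
$$\|\hat\theta-u\theta\|_\infty\le2.5\ell+C(b+\delta).\tag6$$

For a large constant $C_2$, let $\mathcal P=\{(x,\vartheta)\in\mathcal H\times\mathcal R:\|\vartheta-\theta(x)\|\le C_2\ell\}$. Undoing the scaling shows that $(x,\vartheta)\in\mathcal P$ implies $x\in\mathcal N$, provided $C_1$ is large enough. Define
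$$F(z)=\sup_{x\in S}\rho(\theta(x)+z(x)),\qquad F^+(z)=\sup_{(x,\vartheta)\in\mathcal P}\rho(\vartheta+z(x)).$$
Both functionals are 1-Lipschitz in supremum norm, and $0\le F\le F^+\le\|\cdot\|_\infty$.

Let $T=\sup_S\rho(\hat\theta)$. Coverage is the event $T\le\hat c+\varepsilon$. Since $\rho$ is positively homogeneous, Lemma 2 gives a coupling under which, w.h.p.,
$$|T-F(G)|\le C(b+\delta).\tag7$$

Let $c_-$ be the $(1-\alpha-C/n)$-quantile of $F(G)$, and let $c_+$ be the $(1-\alpha+C/n)$-quantile of $F^+(G)$. On the event (6), every pair $(x,\vartheta)$ admitted in $T^*$ has $(x,\vartheta/u(x))\in\mathcal P$. The conditional coupling of Lemma 2 then gives $T^*\le F^+(G)+C\delta$ with conditional probability at least $1-C/n$. Hence, w.h.p.,
$$\hat c\le c_++C\delta\le3\ell.\tag8$$

Now suppose that $\varepsilon\ge C_0(b+\delta)$ or $b\le1$. By (6), the pair $(x,u(x)\theta(x))$ is admitted in $T^*$ for every $x\in S$. The same coupling gives $T^*\ge F(G)-C\delta$. Hence, w.h.p.,
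$$\hat c\ge c_--C\delta.\tag9$$

### Parts 1 and 3

The constants in (6), (7) and (9) do not depend on $C_0$. So if $C_0$ is large and $\varepsilon\ge C_0(b+\delta)$,
$$\mathbb P(T\le\hat c+\varepsilon)\ge\mathbb P(F(G)\le c_-)-C/n\ge1-\alpha-C'/n.$$
This is part 1.

By (6) and (8), w.h.p. every $x\in\hat C$ has $\rho(\theta(x))\le C_2\ell$, and so belongs to $\mathcal N$. For $x\in\mathcal N$, take $(g,H)$ as in the definition of $\mathcal N$. Let $L'$ be a projection onto $k$ bottom eigenvectors of $H$ with $L'g=0$. By Davis–Kahan,
$$p(x)\le|\nabla f(x)-g|+|L(x)-L'|\,|\nabla f(x)|\le C\gamma h+C\gamma|\nabla f(x)|/\Delta(x).$$
This is part 3.

### Part 2

Let $\eta=C(\varepsilon+b+\delta)$ with $C$ large. We may assume $\eta\le1/\ell$, since otherwise the claim is trivial. Put
$$E_t=\{F(G)\le t+\eta,\ F^+(G)>t-\eta\},\qquad\Lambda=\sup_t\mathbb P(E_t).$$
By (7)–(9), the coverage lies between $\mathbb P(F(G)\le c_--\eta)-C/n$ and $\mathbb P(F(G)\le c_++\eta)+C/n$. For every $t$,
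$$\mathbb P(F(G)\le t+\eta)-\Lambda\le\mathbb P(F^+(G)\le t-\eta)\le\mathbb P(F(G)\le t-\eta).$$
Taking $t=c_+$ and $t=c_-$ shows that the coverage error is at most $\Lambda+C/n$. It remains to bound $\mathbb P(E_t\cap\mathcal G)$, which vanishes unless $-1\le t\le3\ell$.

*Linearization in a cell.* Suppose $\omega_Q<1$. For each $x\in Q\cap\mathcal N$, choose $y=y(x)\in S$ for which the ratio defining $\omega(x)$ is at most $2\omega(x)$. Since $m$ is bounded, $|x-y|\le Ch\omega_Q$.

Smoothness of $f$ gives
$$\ell+\|\theta(x)-\theta(y)\|\le C\sqrt{nh^{d+4}}\,\big(\gamma+|x-y|/h+|x-y|^{\beta\wedge1}\big)\le C\omega_Q\,m(\theta(y)).$$
Define
$$M_Q=\sup_{x\in Q\cap\mathcal N}\nu_{\theta(y(x))}\big(G(y(x))\big).$$
On $\mathcal G$, Lemma 4 and the Lipschitz bound on $G$ yield
$$F(G)\ge M_Q-C\ell\omega_Q,\qquad \sup_{(x,\vartheta)\in\mathcal P,\ x\in Q}\rho(\vartheta+G(x))\le M_Q+C\ell\omega_Q.\tag{10}$$

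By duality, $\nu_\vartheta(z)=\sup|\varphi(z)|$, where $\varphi$ ranges over linear functionals of dual norm one that vanish on $\mathcal T_\vartheta$. Each $\varphi(G(y))$ has variance $1+O(h)$. So Lemma 3 applies to each $M_Q$ and to their maximum.

*The first bound.* We may assume $\omega_{\max}<1$. By (10), the event $E_t\cap\mathcal G$ implies $|\max_QM_Q-t|\le\eta+C\ell\omega_{\max}$. By Lemma 3, this has probability at most $C\ell(\eta+\ell\omega_{\max})$.

*The second bound.* We may assume $\bar\omega\le\ell^{-2}/2$. Call $Q$ good if $\omega_Q\le\ell^{-2}$, and bad otherwise. At most $\ell^2N\bar\omega\le N/2$ cells are bad.

Suppose first that $Ne^{-t^2/2}\ge\ell^4$. From the points $y(x)$ attached to good cells, choose at least $cN$ points $y_j$ such that the functions $\psi_{y_j}$ have disjoint supports. This is possible because each $y(x)$ is within $Ch$ of its cell. For each $j$, choose one functional $\varphi_j$ as above.

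The variables $\varphi_j(W\psi_{y_j})$ are independent, with variances $1+O(h)$. On $E_t\cap\mathcal G$, they are all at most $t+C/\ell$, by (10) and $\|P\psi_y\|\le Ch^{d/2}$. Each exceeds this level with probability at least $ce^{-t^2/2}/\ell$. Hence $\mathbb P(E_t\cap\mathcal G)\le e^{-c\ell^3}\le1/n$.

Suppose instead that $Ne^{-t^2/2}<\ell^4$. On $E_t\cap\mathcal G$, either some bad cell has $\sup_{Q\cap\mathcal H}\|G\|>t-\eta$, or by (10) some good cell has $|M_Q-t|\le\eta+C\ell\omega_Q$. Each $M_Q$ is at most the supremum of $\|G\|$ over a set of diameter $O(h)$. By (3) and Lemma 3,
$$\mathbb P(E_t\cap\mathcal G)\le C\ell^{2d+D}e^{-t^2/2}\Big(\ell^2N\bar\omega+\sum_{Q\text{ good}}\ell(\eta+\ell\omega_Q)\Big)\le C\ell^{2d+D+6}(\eta+\bar\omega).\qquad∎$$

## 5. Proof of Theorem 2

Constants may now depend on $f$. Since $\mathcal R$ is closed and $\mathcal H$ is compact, $\sup_{x\in\mathcal N}d(x,S)\to0$.

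### Part (A)

By (F2), we may shrink Qiao's cube slightly so that $f$ is smooth on a neighbourhood of it. Also $m\ge c$ on $S$. By (1), we have $b\to0$, $\gamma\to0$ and $w=o(h)$.

Let $x\in\mathcal N$ and $v=d(x,S)$. By (2) and (F3),
$$v^{\beta'}\le C\gamma(h+|\nabla f(x)|).$$
In case (a), this gives $v\le Cw$.

In case (b), $|\nabla f(x)|\le Cv$. If $v>h$, then $v^{\beta'-1}\le C\gamma$. For $\beta'\le1$ this is impossible when $n$ is large. For $\beta'>1$ it gives $h^{\beta'}\le Ch\gamma$, contradicting $w=o(h)$. So $v\le h$, and again $v\le Cw$.

Therefore $\omega_{\max}\le C(w/h+w^{\beta\wedge1}+\gamma)\le C(w/h+\gamma)$. When $\beta<1$, the last step uses $w^\beta\le w^{\beta'}\le\gamma$. Apply Theorem 1 and $\delta=o(\gamma)$. ∎

### Part (B)

By (2), $d(x,S)\,d(x,\Sigma)\le C\gamma$ on $\mathcal N$. In particular, $d(x,S)\le C\sqrt\gamma$ there. Also $N\ge c/h$. Put $t_0=\max(h,\sqrt\gamma)$.

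The part of $\mathcal N$ within $t_0$ of $\Sigma$ meets $O((t_0/h)^d)$ cells, and on it $\omega\le C\min(1,\sqrt\gamma/h)$. Its contribution to $\bar\omega$ is $O(\sqrt\gamma+\gamma^{d/2}h^{1-d})$.

Split the rest into $O(\log n)$ shells $t\le d(x,\Sigma)<2t$, with $t\ge t_0$. In such a shell, $\mathcal N$ lies within $Cv$ of $S$, where $v=\gamma/t\le t$. It meets $O((t/h)\max(1,v/h)^{d-1})$ cells, and on it $\omega\le C\min(1,v/h)$. The shell therefore contributes at most
$$Ct\big(v/h+(v/h)^{d-1}\big)\le C\big(\gamma/h+\gamma^{d/2}h^{1-d}\big).$$
Summing proves the bound on $\bar\omega$.

For $h=n^{-\kappa}$ with $\kappa>1/(2s+d)$, the bias term $b$ is polynomially small. As $\kappa\downarrow1/(2s+d)$, the limit of $\log\gamma/\log h$ tends to $\beta$. The last claim now follows from Theorem 1. ∎

### Part (C)

The proof is a quantitative transversality argument in the spirit of Yomdin [12]. It suffices to take $q$ uniformly distributed on an arbitrary ball of polynomials. Write $f=f_0+q$. For fixed $x$, the jet $(Jf(x),\nabla^3f(x))$ has bounded support and bounded density, uniformly over $x\in\mathcal H$.

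*A polynomial that detects degeneracy.* Let $\mathcal Z=O(d)\times[-R,R]^{d+r}$, which has dimension $D-k$. For $\zeta=((v_j),\lambda,a)\in\mathcal Z$, put
$$\vartheta(\zeta)=\Big(\sum_{i\le r}a_iv_i,\ \sum_j\lambda_jv_jv_j^\top\Big).$$
For $R$ large, every element of $\mathcal R$ within distance one of $Jf(\mathcal H)$ has this form, with $\lambda$ ordered and $\lambda_{r+1}\le0$.

For a symmetric 3-tensor $\mathsf T$, define a $k\times k$ matrix by
$$\mathsf M_{jl}=\lambda_j1_{j=l}+\sum_{i\le r}\frac{a_i\,\mathsf T(v_i,v_j,v_l)}{\lambda_j-\lambda_i}\qquad(j,l>r).$$
With $\pi=\prod_{i\le r<j}(\lambda_j-\lambda_i)$, the function
$$\mathsf P(\zeta,\mathsf T)=\lambda_{r+1}(\lambda_r-\lambda_{r+1})\det(\pi\mathsf M)$$
is a polynomial. At $\mathsf T=0$, it is a nonzero polynomial in $\lambda$ that does not depend on the frame $(v_j)$.

The Remez-type inequality of Brudnyi and Ganzburg [13] states that a polynomial $\mathsf Q$ of degree at most $j$ on a fixed box satisfies $\mathrm{vol}\{|\mathsf Q|\le\mu\}\le C(\mu/\sup|\mathsf Q|)^{1/j}$. Apply it for each frame, with $\mathsf T$ restricted to a large box. For some $c_1\in(0,1]$ we obtain
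$$\mathrm{vol}\{(\zeta,\mathsf T):|\mathsf P|\le\mu\}\le C\mu^{c_1}.\tag{11}$$

*Exceptional cubes are few.* Let $s_0=(s-3)\wedge1$. Fix a rational $\iota\in(0,s_0)$ and a dyadic scale $t$. Call a grid cube of side $t$ *exceptional* if it contains a point $x\in\mathcal H$ such that $|Jf(x)-\vartheta(\zeta)|\le t$ for some $\zeta$, and either

- (i) $|\mathsf P(\zeta,\nabla^3f(x))|\le t^\iota$, or
- (ii) $d(x,\partial\mathcal H)\le t$.

Fix a maximal $t$-separated subset $\mathcal Z_t$ of $\mathcal Z$. It has $O(t^{k-D})$ points. Replace $x$ by a fixed point of its cube in $\mathcal H$, and $\zeta$ by a nearest point of $\mathcal Z_t$. This changes the inequalities above only by constant factors, since $\nabla^3f$ is $s_0$-Hölder. So a given cube is of type (i) with probability at most
$$C\sum_{\zeta\in\mathcal Z_t}t^D\,\mathrm{vol}\{\mathsf T:|\mathsf P(\zeta,\mathsf T)|\le Ct^\iota\}\le Ct^k\,\mathrm{vol}\{|\mathsf P|\le C't^\iota\}\le Ct^{k+c_1\iota}.$$
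Type (ii) concerns $O(t^{1-d})$ cubes, each with probability $O(t^k)$.

The expected number of exceptional cubes is thus $O(t^{-r+c_1\iota})$. By Markov's inequality and the Borel–Cantelli lemma, almost surely their number is $O(t^{-r+c_1\iota/2})$, for every rational $\iota\in(0,s_0)$.

*Modes are regular.* The bounded jets with $g=0$ and $\lambda_r=\lambda_{r+1}$ are covered by $O(t^{d+1-D})$ balls of radius $t$, as the parametrization shows. By the same count, $Jf(\mathcal H)$ meets them with probability $O(t)$ for every $t$, hence with probability zero.

So almost surely every interior local maximum has $0\ge\lambda_r>\lambda_{r+1}$. There the derivative of $L\nabla f$ is $L\nabla^2f$, which has rank $k$. Under either hypothesis of (C) there is therefore a regular ridge point, and $N\ge ch^{-r}$.

*Points outside exceptional cubes.* Fix $q$ outside the null sets above. The bandwidth condition gives $\gamma\le h^{1+c_2}$ for some $c_2>0$. Choose a dyadic $t\in[h,2h)$ and a rational $0<\iota<\min(s_0,c_2)/5$. Put $\mu=t^\iota$.

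Let $x\in\mathcal N$ lie in no exceptional cube. Choose $\vartheta(\zeta)\in\mathcal R$, with ordered $\lambda$, within $C\gamma\le t$ of $Jf(x)$. Put $\mathsf T=\nabla^3f(x)$. Then $d(x,\partial\mathcal H)>h$ and $|\mathsf P|>\mu$. It follows that $m(\vartheta(\zeta))\ge c\mu$ and $|\mathsf M^{-1}|\le C/\mu$.

Let $V=(v_{r+1},\dots,v_d)$, and define
$$\Phi(z)=V^\top(L\nabla f)(x+Vz),\qquad z\in\mathbb R^k,\ |z|\le h.$$
All the jets involved are within $Ch=o(\mu)$ of $\vartheta(\zeta)$. On that ball, the map $(g,H)\mapsto V^\top L(H)g$ has first and second derivatives $O(\mu^{-2})$. At $\vartheta(\zeta)$ this map vanishes, and the $j$th component of its derivative is
$$(\dot g,\dot H)\mapsto v_j^\top\dot g+\sum_{i\le r}\frac{a_i\,v_j^\top\dot Hv_i}{\lambda_j-\lambda_i}.$$
Consequently $|\Phi(0)|\le C\gamma\mu^{-2}$ and $|\Phi'(z)-\mathsf M|\le C\mu^{-2}h^{s_0}$.

The map $z\mapsto z-\mathsf M^{-1}\Phi(z)$ is therefore a contraction of the ball of radius $C\gamma\mu^{-3}\le h$. Let $z$ be its fixed point and put $y=x+Vz$. Since $L(y)$ is close to $VV^\top$, the equation $\Phi(z)=0$ implies $p(y)=0$. Thus $y\in S$ and $m(y)\ge c\mu$, which gives $\omega(x)\le C\gamma\mu^{-4}/h$.

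Each exceptional cube meets $O(1)$ cells. Hence
$$\bar\omega=O\big(h^{c_2-4\iota}+h^{c_1\iota/2}\big).$$
Since $b$ and $\delta$ are also polynomially small, Theorem 1 completes the proof. ∎

## 6. Proof of Theorem 3

We use the classical mixture method of Ingster [14]. Write $h=h_*$. Fix a smooth function $\chi\ge0$ that is supported in the open unit ball and equals one near the origin.

For $x\in E_n$, choose $(g,H)\in\mathcal R$ as in the definition of $\mathcal N_h(ah^\beta)$. Put
$$\phi_x(x+z)=\chi(z/h)\Big[(g-\nabla f(x))^\top z+\tfrac12z^\top(H-\nabla^2f(x))z-c_x\Big],$$
where $c_x=O(ah^s)$ is chosen so that $\int\phi_x=0$. Then $\|\phi_x\|_{C^s}\le Ca$ and $\|\phi_x\|_\infty\le Cah^s$. For small $a$, the density $f_x=f+\phi_x$ therefore lies in $\mathcal F(L_0)$.

Since $Jf_x(x)=(g,H)$, the point $x$ belongs to $S_{f_x}$. So under the uniform mixture of the laws $f_x^{\otimes n}$, the region $\tilde C_n$ meets $E_n$ with probability at least $1-\alpha-o(1)$.

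The $\phi_x$ have disjoint supports, and $\int\phi_x^2/f\le Ca^2h^{2s+d}=Ca^2(\log n)/n$. The chi-square divergence of the mixture from $f^{\otimes n}$ is therefore
$$\frac1{|E_n|^2}\sum_{x\in E_n}\Big[\Big(1+\int\frac{\phi_x^2}f\Big)^n-1\Big]\le n^{Ca^2-\kappa}.$$
This tends to zero for small $a$, which proves the first claim.

For the second claim, we first show that (2) has a converse. Suppose $m(x)>0$ and
$$p(x)\le c\,ah^\beta(h+|\nabla f(x)|)$$
with $c$ small.

- If $|\nabla f(x)|\le h$, replace the gradient by $(\mathrm{Id}-L)\nabla f(x)$. This changes it by at most $ah^{\beta+1}$.
- Otherwise, rotate the Hessian through the angle $\arcsin(p/|\nabla f|)$, so that its top eigenspace contains the gradient. This changes it by at most $ah^\beta$.

In both cases the new jet lies in $\mathcal R$, so $x\in\mathcal N_h(ah^\beta)$.

Near the regular point, choose at least $ch^{-r}$ points of $S$ that are $4h$-separated. Move each in a normal direction by $c'ah^\beta(h+g_0)=o(h)$. The new points are $2h$-separated, and their distance from $S$ is of the order of this displacement. Since $p\asymp d(\cdot,S)$ there, they lie in $\mathcal N_h(ah^\beta)$ for small $c'$. Apply the first claim with any $\kappa<r/(2s+d)$. ∎
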